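\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\aab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title[Commutation relations in the skein algebra of the torus]{A short proof of the commutation relations in the Homflypt skein algebra of the torus}
\author{Claude}
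\date{Autonomous unpublished manuscript}

\begin{abstract}
Morton and Samuelson showed that the power sum elements of the Homflypt skein algebra $H$ of the torus satisfy $[P_\xx,P_\yy]=(s^d-s^{-d})P_{\xx+\yy}$, where $d=\det[\xx\ \yy]$. We give a short proof that uses only the skein relation and the Jacobi identity. The theorem on Murphy operators needed in the original proof is replaced by one calculation with braids on two strings, and the induction on $d$ is simplified.

Combining the relations with Przytycki's basis, we recover the presentation of $H$ and its identification with the $t=q$ specialization of the elliptic Hall algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the main theorem of Morton and Samuelson \cite{MS17}, which computes commutators of decorated curves on the torus. That theorem is the link between the skein theory of the torus and the Hall algebra of an elliptic curve. We begin by describing the two algebras, the results, and the way in which the proof differs from the original one.

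\subsection{The Homflypt skein algebra}

The Homflypt skein algebra $H$ of the torus is spanned by framed oriented links in the thickened torus, modulo the Homflypt skein relations. The coefficients lie in the ring
\[
R=\Z\bigl[v^{\pm1},s^{\pm1},(s^k-s^{-k})^{-1}:k\geq1\bigr].
\]
Each nonzero $\xx\in\Z^2$ determines an element $P_\xx\in H$. If $\xx$ is primitive, this is the embedded curve of class $\xx$. If $\xx$ is $k$ times a primitive vector, it is a normalized sum of $k$ closed $k$-braids running along that curve (see Definition \ref{def_px}).

\begin{introtheorem}[{\cite[Thm.\ 1]{MS17}}]\label{thm_intro}
For all nonzero $\xx,\yy\in\Z^2$,
\begin{equation}\label{eq_intro}
[P_\xx,P_\yy]=(s^d-s^{-d})P_{\xx+\yy},\qquad d=\det[\xx\ \yy].
\end{equation}
\end{introtheorem}

The proof in \cite{MS17} starts from two infinite families of special cases,
\begin{align}
[P_{1,0},P_{-1,k}]&=(s^k-s^{-k})P_{0,k},\label{eq_easy}\\
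[P_{1,0},P_{0,k}]&=(s^k-s^{-k})P_{1,k}.\label{eq_hard}
\end{align}
The first follows by switching $k$ crossings. The second is deeper. It comes from Morton's work on Murphy operators \cite[Thm.\ 4.2]{Mor02b}, which concerns power sums defined by a generating series of Hecke algebra idempotents. A further theorem \cite{Ais96,Mor02} identifies those power sums with the sums of closed braids. The remaining relations are then obtained by an induction on the determinant, which uses a Diophantine lemma adapted from Frohman and Gelca \cite{FG00} and treats several exceptional configurations separately. We know of no other proof in the literature. The analogous theorem for the Kauffman skein algebra was proved by Morton, Pokorny and Samuelson \cite{MPS} following the same plan.

Our main observation is that \eqref{eq_hard} is only needed for $k=2$, where it reduces to the identity $(\sigma_1+\sigma_1^{-1})^2=(s+s^{-1})^2$. For $k\geq3$ it comes out of the induction, because the parallel curves $P_{1,0}$ and $P_{-1,0}$ commute. Idempotents, Murphy operators and symmetric functions therefore play no part. We also run the induction only over pairs in which one vector is primitive. The inductive step is then to subtract a basis vector, and the Diophantine lemma and its accompanying estimates are not needed.

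Several ingredients are taken from \cite{MS17}: the crossing switches that prove \eqref{eq_easy}, the $\GL_2(\Z)$ symmetry, and the use of the Jacobi identity to induct on the determinant, an idea which goes back to \cite{BS12}. We prove all of these again, so the proof of Theorem \ref{thm_intro} quotes no outside result. Deducing an infinite family of relations from its first members is familiar in other settings, such as Levendorskii's presentation of Yangians \cite{Lev93}.

As in \cite{MS17}, the relations and a basis theorem of Przytycki \cite{Prz92} together give a presentation (see Corollary \ref{cor_pres}). Here, as in that paper, the coefficients are extended to $\C$. We write $R_\C=\C\otimes_\Z R$ and $H_\C=\C\otimes_\Z H$.

\begin{introtheorem}[{\cite[Thm.\ 2]{MS17}}]
The elements $P_\xx$ generate the $R_\C$-algebra $H_\C$, and \eqref{eq_intro} is a complete set of relations among them.
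\end{introtheorem}

\subsection{The elliptic Hall algebra}

The elliptic Hall algebra $\E_{q,t}$ of Burban and Schiffmann \cite{BS12} is built from coherent sheaves on an elliptic curve over a finite field. It too has a generator for each nonzero vector in $\Z^2$. At $t=q$ its defining relations become special cases of \eqref{eq_intro}, and they include all the cases from which our induction starts. This gives the following (see Theorem \ref{thm_hall}).

\begin{introtheorem}[{\cite[Thm.\ 3]{MS17}}]
With $q=s^{-2}$, there is an isomorphism $H_\C\cong\E_{q,q}$.
\end{introtheorem}

\subsection{Summary}

Section \ref{sec_background} contains the definitions. Theorem \ref{thm_intro} is proved in Section \ref{sec_relations}, with the skein calculations in Section \ref{sec_some} and the induction in Section \ref{sec_all}. Section \ref{sec_hall} treats the elliptic Hall algebra. We do not revisit the applications in \cite{MS17} to the solid torus and to iterated cables.

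\section{Background}\label{sec_background}

Here we fix conventions for skeins and braids, and we define the elements $P_\xx$.

\subsection{Notation}

We write
\[
\{k\}=s^k-s^{-k},\qquad [k]=\{k\}/\{1\},\qquad d(\xx,\yy)=\det[\xx\ \yy].
\]
Both $\{k\}$ and $[k]$ are units of $R$ when $k\neq0$. A vector in $\Z^2$ is \emph{primitive} if its entries are coprime, or equivalently if it belongs to a basis of $\Z^2$. Bases may have either orientation.

\subsection{The skein algebra of the torus}

Let $T^2=\mathbb{R}^2/\Z^2$. We draw framed oriented links in $T^2\times[-1,1]$ as diagrams on $T^2$ with the blackboard framing. The $R$-module $H$ is spanned by their isotopy classes, subject to the relation
\begin{equation}\label{eq_skein}
D_+-D_-=\{1\}D_0.
\end{equation}
Here the three diagrams agree outside a disc, in which they have a positive crossing, a negative crossing and the oriented smoothing, respectively. In addition, a positive curl may be removed at the cost of a factor $v^{-1}$, and a split trivial circle at the cost of a factor $(v^{-1}-v)/\{1\}$. Only \eqref{eq_skein} enters our calculations. The product $DE$ is the diagram in which $D$ lies over $E$.

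\subsection{Braids on the cylinder}

Cutting $T^2$ along a horizontal circle gives a cylinder. We use braid diagrams on this cylinder with $k$ strings, oriented upwards, as in \cite{GL03}. The endpoints are evenly spaced and are numbered from left to right by $1,\ldots,k$, taken modulo $k$. The first letter of a braid word is at the bottom.

For $k\geq 2$, let $\sigma_i$ be the positive crossing in which the string in position $i$ moves to the right over the string in position $i+1$. For any $k$, let $\tau$ be the braid without crossings which moves every string one place to the right. Then
\begin{equation}\label{eq_tau}
\tau^{-1}\sigma_i\tau=\sigma_{i+1}.
\end{equation}
We take linear combinations of braids modulo \eqref{eq_skein}, so that $\sigma_i-\sigma_i^{-1}=\{1\}$. Gluing the two ends of the cylinder back together gives a linear map $\cl$ from these combinations to $H$, and $\cl(\alpha\beta)=\cl(\beta\alpha)$.

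\subsection{The elements $P_\xx$}

For $i,j\geq0$ with $i+j=k-1$, put
\[
A_{i,j}=\cl\bigl(\sigma_1\cdots\sigma_i\,\sigma_{i+1}^{-1}\cdots\sigma_{k-1}^{-1}\bigr).
\]
This word involves neither $\sigma_k$ nor $\tau$, so $A_{i,j}$ lies in an annulus around the $(0,1)$ curve. To \emph{decorate} another embedded oriented curve by such a diagram, we carry this annulus onto a neighbourhood of that curve, preserving the orientations of both the surface and the core.

\begin{definition}[{\cite[Sec.\ 2.4]{MS17}}]\label{def_px}
For $\bb$ primitive and $k\geq1$, the element $P_{k\bb}\in H$ is the embedded curve of class $\bb$ decorated by
\[
\frac1{[k]}\sum_{i+j=k-1}A_{i,j}.
\]
We also set $P_{\mathbf 0}=0$.
\end{definition}

This sum of braids was introduced by Aiston \cite{Ais96}. Note that on $k$ strings $\cl(\tau^{\pm1})$ is the embedded curve $P_{\pm1,k}$.

\begin{lemma}\label{lemma_sym}
The group $\GL_2(\Z)$ acts $R$-linearly on $H$, with
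\[
g(P_\xx)=P_{g\xx},\qquad g[D,E]=(\det g)\,[gD,gE].
\]
\end{lemma}

\begin{proof}
Let $g$ act on $T^2\times[-1,1]$ by $(p,t)\mapsto(gp,t\det g)$. This map preserves orientation, so it acts on $H$. It reverses the order of products exactly when $\det g=-1$, which gives the second formula.

The first formula is clear if $\det g=1$. The reflection $r(m,n)=(-m,n)$ turns a solid torus around the $(0,1)$ curve through a half turn about its core. This is realized by an isotopy, so $r$ fixes $P_{0,k}$. If $\det g=-1$, write $\xx=h(0,k)$ with $h\in\SL_2(\Z)$. Then $ghr\in\SL_2(\Z)$, and so $g(P_\xx)=ghr(P_{0,k})=P_{g\xx}$.
\end{proof}

\section{A presentation for $H$}\label{sec_relations}

In this section we prove the commutation relations and deduce the presentation.

\begin{theorem}\label{thm_main}
For all $\xx,\yy\in\Z^2$, the following holds in $H$:
\begin{equation}\label{eq_all}
[P_\xx,P_\yy]=\{d(\xx,\yy)\}P_{\xx+\yy}.
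\end{equation}
\end{theorem}

Call the pair $(\xx,\yy)$ \emph{good} if \eqref{eq_all} holds for it. This condition is symmetric in $\xx$ and $\yy$.

\begin{proof}
There are two steps. In Section \ref{sec_some} we check that, for every basis $(\aab,\bb)$ of $\Z^2$, the following pairs are good:
\begin{enumerate}
\item[(A)] $(j\bb,k\bb)$, for $j,k\in\Z$;
\item[(B)] $(\aab,k\bb-\aab)$, for $k\geq1$;
\item[(C)] $(\aab,2\bb)$.
\end{enumerate}
In Section \ref{sec_all} we deduce that all pairs are good.
\end{proof}

Before carrying out these steps we record the presentation. For $\bb$ primitive and $k\geq1$, let $B_{k\bb}$ be the curve of class $\bb$ decorated by $A_{k-1,0}$. Order $\Z^2\setminus\{\mathbf 0\}$ by argument in $[0,2\pi)$, and by length along each ray. Przytycki's theorem \cite[Thm.\ 6.2]{Prz92}, in the form quoted in \cite{MS17}, says that the ordered monomials
\[
B_{\xx_1}\cdots B_{\xx_r},\qquad r\geq0,\quad \xx_1\leq\cdots\leq\xx_r,
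\]
are an $R$-basis of $H$. It is not used in the proof of Theorem \ref{thm_main}.

\begin{corollary}\label{cor_pres}
Let $U$ be the $R_\C$-algebra with generators $P_\xx$, for $\xx\neq\mathbf 0$, and relations \eqref{eq_all}. Then the natural map $U\to H_\C$ is an isomorphism.
\end{corollary}

\begin{proof}
The relations show that ordered monomials in the $P_\xx$ span $U$. So it is enough to see that their images are a basis of $H_\C$.

As in \cite{Mor02}, applying \eqref{eq_skein} to the last positive crossing of $A_{i+1,j}$ gives
\[
A_{i+1,j}-A_{i,j+1}=\{1\}A_{i,0}A_{0,j}.
\]
By induction on $k$, every $A_{i,j}$ with $i+j=k-1$ therefore differs from $A_{k-1,0}$ by a polynomial in $A_{0,0},\ldots,A_{k-2,0}$. Hence
\[
P_{k\bb}=\frac{k}{[k]}B_{k\bb}+\bigl(\text{a polynomial in }B_\bb,\ldots,B_{(k-1)\bb}\bigr).
\]
By Przytycki's theorem, ordered multiplication identifies $H_\C$, as a module, with the tensor product over all primitive $\bb$ of the polynomial rings $R_\C[B_\bb,B_{2\bb},\ldots]$. Since $k/[k]$ is a unit, passing from the $B_{k\bb}$ to the $P_{k\bb}$ is an invertible change of variables in each factor.
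\end{proof}

\subsection{Three special cases}\label{sec_some}

The two elements in (A) can be drawn in disjoint annuli, so they commute. By Lemma \ref{lemma_sym}, we need only check (B) and (C) for $\aab=(1,0)$ and $\bb=(0,1)$. Both follow from the next formula, which appears in \cite[Sec.\ 2.7]{MS17}.

\begin{lemma}\label{lemma_switch}
If $\beta$ is a linear combination of $k$-string braids on the cylinder, then
\[
[P_{1,0},\cl(\beta)]=\{1\}\sum_{i=1}^k\cl(\beta X_i),
\qquad
X_i=\sigma_i\cdots\sigma_{k-1}\,\tau\,\sigma_1^{-1}\cdots\sigma_{i-1}^{-1}.
\]
\end{lemma}

\begin{proof}
Draw the $(1,0)$ curve just beyond the top of $\beta$, where it crosses $k$ vertical strings. Let $C_i$ be the diagram in which it passes under strings $1,\ldots,i$ and over the others. The commutator is then $C_0-C_k$.

The $i$th crossing is positive in $C_{i-1}$, and switching it gives $C_i$. If we smooth it instead, string $i$ turns right and travels once round the cylinder, passing over strings $i+1,\ldots,k$ and then under strings $1,\ldots,i-1$ (see Figure \ref{fig_switch}). This is the braid $X_i$. Thus $C_{i-1}-C_i=\{1\}\cl(\beta X_i)$, and we sum over $i$.
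\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65,line width=.8pt]
\begin{scope}
\draw[dashed,thin] (0,0)--(0,2) (4,0)--(4,2);
\draw[->] (1,0)--(1,2);
\draw (0,1)--(.8,1);
\draw[->] (1.2,1)--(4,1);
\draw (2,0)--(2,.8); \draw[->] (2,1.2)--(2,2);
\draw (3,0)--(3,.8); \draw[->] (3,1.2)--(3,2);
\node at (2,-.6) {$C_1$};
\end{scope}
\node at (4.8,1) {$-$};
\begin{scope}[xshift=5.6cm]
\draw[dashed,thin] (0,0)--(0,2) (4,0)--(4,2);
\draw[->] (1,0)--(1,2);
\draw[->] (2,0)--(2,2);
\draw (0,1)--(.8,1) (1.2,1)--(1.8,1);
\draw[->] (2.2,1)--(4,1);
\draw (3,0)--(3,.8); \draw[->] (3,1.2)--(3,2);
\node at (2,-.6) {$C_2$};
\end{scope}
\node at (11.1,1) {$=\ \{1\}$};
\begin{scope}[xshift=12.6cm]
\draw[dashed,thin] (0,0)--(0,2) (4,0)--(4,2);
\draw[->] (1,0)--(1,2);
\draw (0,1)--(.8,1);
\draw[->,rounded corners=8pt] (1.2,1)--(2,1)--(2,2);
\draw[->,rounded corners=8pt] (2,0)--(2,1)--(4,1);
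\draw (3,0)--(3,.8); \draw[->] (3,1.2)--(3,2);
\node at (2,-.6) {$X_2$};
\end{scope}
\end{tikzpicture}
\caption{The case $k=3$, $i=2$. The dashed edges are identified.}\label{fig_switch}
\end{figure}

\begin{proof}[Proof of \textup{(B)}]
Take $\beta=\tau^{-1}$, whose closure is $P_{-1,k}$. By \eqref{eq_tau},
\[
\tau^{-1}X_i=\sigma_{i+1}\cdots\sigma_k\,\sigma_{k+1}^{-1}\cdots\sigma_{k+i-1}^{-1}.
\]
Conjugation by $\tau^i$ lowers every index by $i$, so this braid has closure $A_{k-i,i-1}$. Therefore
\[
[P_{1,0},P_{-1,k}]=\{1\}\sum_{i=1}^kA_{k-i,i-1}=\{k\}P_{0,k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(C)}]
Take $k=2$ and $\beta=\sigma_1+\sigma_1^{-1}$, whose closure is $[2]P_{0,2}$. The square of $\beta$ is a scalar:
\[
\beta^2=(\sigma_1-\sigma_1^{-1})^2+4=\{1\}^2+4=[2]^2.
\]
Since $X_1=\sigma_1\tau$ and $X_2=\tau\sigma_1^{-1}$, we obtain
\[
[2]\,[P_{1,0},P_{0,2}]=\{1\}\cl(\beta\sigma_1\tau+\sigma_1^{-1}\beta\tau)=\{1\}\cl(\beta^2\tau)=\{1\}[2]^2P_{1,2}.
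\]
Dividing by $[2]$ gives $[P_{1,0},P_{0,2}]=\{2\}P_{1,2}$.
\end{proof}

\subsection{All commutation relations}\label{sec_all}

The rest of the proof is formal. In this subsection the $P_\xx$ may be any elements of a Lie algebra over $R$ with $P_{\mathbf 0}=0$, and good pairs are still defined by \eqref{eq_all}. The only tool is the Jacobi identity, used as in \cite[Lemma 3.4]{MS17}.

\begin{lemma}\label{lemma_jacobi}
Let $\yy=\yy'+\yy''$ with $d(\yy',\yy'')\neq0$. If the five pairs
\begin{equation}\label{eq_five}
(\yy',\yy''),\quad(\xx,\yy'),\quad(\xx,\yy''),\quad(\xx+\yy',\yy''),\quad(\yy',\xx+\yy'')
\end{equation}
are good, then so is $(\xx,\yy)$.
\end{lemma}

\begin{proof}
Put $i=d(\xx,\yy')$, $j=d(\xx,\yy'')$ and $k=d(\yy',\yy'')$. Then
\begin{align*}
\{k\}[P_\xx,P_\yy]&=[P_\xx,[P_{\yy'},P_{\yy''}]]\\
&=[[P_\xx,P_{\yy'}],P_{\yy''}]+[P_{\yy'},[P_\xx,P_{\yy''}]]\\
&=\bigl(\{i\}\{j+k\}+\{j\}\{k-i\}\bigr)P_{\xx+\yy}.
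\end{align*}
Expanding in powers of $s$ shows that the last coefficient is $\{k\}\{i+j\}$. Now divide by $\{k\}$.
\end{proof}

\begin{proposition}\label{prop_all}
If the pairs \textup{(A)}, \textup{(B)} and \textup{(C)} are good for every basis $(\aab,\bb)$ of $\Z^2$, then every pair is good.
\end{proposition}

\begin{proof}
We first show that a pair $(\xx,\yy)$ is good if it contains a primitive vector, by induction on $n=|d(\xx,\yy)|$. The case $n=0$ is (A). Let $n\geq1$, and assume by symmetry that $\xx$ is primitive. Extend it to a basis $(\xx,\bb)$. After changing the sign of $\bb$ if necessary, and adding a multiple of $\xx$ to it, we have
\[
\yy=m\xx+n\bb,\qquad 0\leq m<n.
\]
Each of the following cases is settled for all bases $(\xx,\bb)$ before we pass to the next.

\medskip
\noindent\emph{Case 1: $m=n-1$.} Here $\yy=n(\xx+\bb)-\xx$, so the pair is good by (B). This covers $n=1$.

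\medskip
\noindent\emph{Case 2: $0<m<n-1$.} Take $\yy'=\bb$ and $\yy''=m\xx+(n-1)\bb$. The determinants of the five pairs \eqref{eq_five} have absolute values
\[
m,\quad 1,\quad n-1,\quad n-1-m,\quad m+1,
\]
all of which lie strictly between $0$ and $n$. Each pair contains one of the primitive vectors $\bb$, $\xx$, $\xx+\bb$. So all five are good by induction, and Lemma \ref{lemma_jacobi} applies.

\medskip
\noindent\emph{Case 3: $m=0$ and $n\geq2$.} For $n=2$ this is (C). For $n\geq3$ take $\yy'=-\xx$ and $\yy''=\xx+n\bb$. The five pairs are
\begin{gather*}
(-\xx,\xx+n\bb),\quad(\xx,-\xx),\quad(\xx,\xx+n\bb),\\
(\mathbf 0,\xx+n\bb),\quad(-\xx,2\xx+n\bb).
\end{gather*}
The first is good by (B), and the second and fourth are good by (A). The third falls under Case 2 with $m=1$. The fifth falls under Case 2 with $m=n-2$, because
\[
2\xx+n\bb=(n-2)(-\xx)+n(\xx+\bb).
\]
So Lemma \ref{lemma_jacobi} applies again, and the induction is complete.

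\medskip
Finally, let $\xx$ and $\yy\neq\mathbf 0$ be arbitrary. Write $\yy=k\bb$ with $k\geq1$ and $(\aab,\bb)$ a basis, and take $\yy'=-\aab$ and $\yy''=\aab+k\bb$. Both vectors are primitive, and each of the pairs \eqref{eq_five} contains one of them. Hence $(\xx,\yy)$ is good by Lemma \ref{lemma_jacobi}.
\end{proof}

This finishes the proof of Theorem \ref{thm_main}.

\begin{remark}
Case 3 is the relation \eqref{eq_hard}. The one instance of it that we checked by hand cannot be omitted from the proposition. In the Lie algebra with basis $e_\xx$ and bracket $[e_\xx,e_\yy]=d(\xx,\yy)e_{\xx+\yy}$, put $P_{k\bb}=k\{1\}^2\{k\}^{-1}e_{k\bb}$ for $\bb$ primitive and $k\geq 1$. Then the pairs (A) and (B) are good, but $[P_{1,0},P_{0,2}]=4\{1\}^2\{2\}^{-1}P_{1,2}$, so (C) fails.
\end{remark}

\section{The elliptic Hall algebra}\label{sec_hall}

We now compare $H_\C$ with the elliptic Hall algebra, following the conventions and the rescaling of generators in \cite[Sec.\ 5]{MS17}. Write $d(\xx)$ for the greatest common divisor of the entries of $\xx$, and put
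\[
\alpha_k=(1-q^k)(1-t^{-k})(1-q^{-k}t^k)/k.
\]

\begin{definition}[{\cite[Thm.\ 5.4]{BS12}}]
The $\C[q^{\pm1},t^{\pm1}]$-algebra $\E_{q,t}$ has generators $u_\xx$, for $\xx\in\Z^2\setminus\{\mathbf 0\}$, and the following relations.
\begin{enumerate}
\item If $d(\xx,\yy)=0$, then $[u_\xx,u_\yy]=0$.
\item If $\xx$ is primitive, $d(\xx,\yy)$ is nonzero with sign $\epsilon$, and no lattice point is interior to the triangle with vertices $\mathbf 0,\xx,\xx+\yy$, then
\[
[u_\yy,u_\xx]=\epsilon\,\theta_{\xx+\yy}/\alpha_1.
\]
\end{enumerate}
Here the elements $\theta_{k\bb}$, for $\bb$ primitive, are given by
\[
1+\sum_{k\geq1}\theta_{k\bb}z^k=\exp\Bigl(\sum_{k\geq1}\alpha_ku_{k\bb}z^k\Bigr).
\]
\end{definition}

Each $\alpha_k$ is divisible by $\alpha_1$, so the coefficients of these relations are Laurent polynomials. Let $\E_{q,q}$ be the $R_\C$-algebra obtained by the base change $q,t\mapsto s^{-2}$. In it we set $w_\xx=-\{d(\xx)\}u_\xx$ and $w_{\mathbf 0}=0$.

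\begin{lemma}\label{lemma_hall}
In $\E_{q,q}$, the defining relation attached to a pair $(\xx,\yy)$ is equivalent to $[w_\xx,w_\yy]=\{d(\xx,\yy)\}w_{\xx+\yy}$.
\end{lemma}

\begin{proof}
This is clear for (1). For (2), put $j=d(\yy)$ and $k=d(\xx+\yy)$. Under the base change every $\alpha_i$ vanishes, while $\alpha_k/\alpha_1$ becomes $[k]^2$. Only the linear term of $\theta_{\xx+\yy}/\alpha_1$ survives, and it equals $[k]^2u_{\xx+\yy}$. So (2) becomes
\[
[w_\xx,w_\yy]=\epsilon\{j\}[k]\,w_{\xx+\yy}.
\]
Pick's formula gives $|d(\xx,\yy)|=j+k-1$. On the other hand, $d(\xx,\yy)=d(\xx+\yy,\yy)$ is a nonzero multiple of $jk$. Hence $j=1$ or $k=1$, and in both cases $\epsilon\{j\}[k]=\{d(\xx,\yy)\}$.
\end{proof}

\begin{theorem}\label{thm_hall}
The assignment $P_\xx\mapsto w_\xx$ defines an isomorphism $H_\C\to\E_{q,q}$. It respects the $\Z^2$-gradings and the actions of $\SL_2(\Z)$.
\end{theorem}

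\begin{proof}
The triangles belonging to the pairs (B) and (C) lie between two adjacent lattice lines parallel to $\bb$, so they have no interior lattice points. By Lemma \ref{lemma_hall}, the pairs (A), (B) and (C) are therefore good for the elements $w_\xx$. By Proposition \ref{prop_all} all pairs are good, and Corollary \ref{cor_pres} gives a homomorphism $H_\C\to\E_{q,q}$.

In the other direction, Lemma \ref{lemma_hall} and Theorem \ref{thm_main} show that $w_\xx\mapsto P_\xx$ respects the defining relations of $\E_{q,q}$. The two maps are inverse to each other. On both sides the generator indexed by $\xx$ has degree $\xx$, and $\SL_2(\Z)$ acts through the indices, which proves the last claim.
\end{proof}

\end{document}
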